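\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qtp}{\mathbb{Q}^{\mathrm{t}.p}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}

\begin{document}

\title{Lehmer's problem relative to a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that multiplicatively independent algebraic numbers $\alpha_1,\dots,\alpha_n$ of joint degree $D$ over $\Qab\cdot\Qtp$, the compositum of the abelian and the totally $p$-adic extensions of $\Q$, satisfy $h(\alpha_1)\cdots h(\alpha_n)\ge D^{-1-o(1)}$. For $n=1$ this improves Dimitrov's $D^{-2}$ to the optimal exponent, up to the $o(1)$. The result extends to the maximal abelian extension of any number field, composed with any extension of bounded local degree at one prime of degree one. We deduce that numbers of small height are linearly independent over these fields unless two of them differ by a root of unity, and that Lehmer's bound holds there with no loss for Galois extensions. We also answer in the negative a question of Chowla and Blanksby on non-monic polynomials.
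\end{abstract}

\maketitle

\section{Introduction and main results}

This paper takes up the relative Lehmer problem raised at the end of Dimitrov's proof of the Schinzel--Zassenhaus conjecture~\cite{dim}. The method combines the Euler--Frobenius congruences at one fixed prime, pushed to a high order, with two geometric tools: the effective Bogomolov theorem of Amoroso and Viada~\cite{av}, and the analog of Kneser's addition theorem for field extensions~\cite{hlx}.

Let $h$ be the absolute logarithmic Weil height, $\mu_\infty$ the group of roots of unity, and $\Qtp$ the field of totally $p$-adic numbers. Dimitrov~\cite[\S5]{dim} proved $h(\alpha)\gg_p D^{-2}$ for $\alpha\in\Qb^\times\setminus\mu_\infty$ of degree $D$ over $\Qab\cdot\Qtp$, and asked whether the exponent could be $-1$. The radicals $2^{1/D}$ show that no more can be expected.

\begin{thm}\label{one}
For every prime $p$ there is a constant $C$ such that every $\alpha\in\Qb^\times\setminus\mu_\infty$ of degree $D$ over $\Qab\cdot\Qtp$ satisfies
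$$
h(\alpha)\ge D^{-1}\exp\big(-C\sqrt{\log 3D}\,\big).
$$
\end{thm}

The result holds in every dimension and over more general fields. Fix a number field $K$, a prime $\p$ of $K$ with $K_\p=\Q_p$, and a finite Galois extension $E/\Q_p$. A \emph{$\p$-embedding} is an embedding $\Qb\hookrightarrow\Qb_p$ extending $K\hookrightarrow K_\p$. Let $K^E$ be the field of the numbers sent into $E$ by every $\p$-embedding. Any extension of $K$ with bounded local degrees above $\p$ lies in some $K^E$. Throughout the paper,
$$
F:=K^{\mathrm{ab}}\cdot K^E .
$$
The choice $K=\Q$, $E=\Q_p$ gives $F=\Qab\cdot\Qtp$. Put
$$
\lambda_n(x):=\exp\big((\log 3x)^{\kappa_n}\big),\qquad \kappa_1:=\frac12,\qquad \kappa_n:=\frac{n+1}{n+2}\quad(n\ge2).
$$

\begin{thm}\label{main}
Let $\alpha=(\alpha_1,\dots,\alpha_n)$ have multiplicatively independent algebraic coordinates. Let $D=[F(\alpha):F]$, and let $\omega$ be the least degree of a non-zero polynomial over $F$ vanishing at $\alpha$. Then, with $C=C(F,n)$,
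\begin{align}
h(\alpha_1)\cdots h(\alpha_n)&\ge D^{-1}\lambda_n(D)^{-C},\label{prod}\\
\max_r h(\alpha_r)&\ge \omega^{-1}\lambda_n(\omega)^{-C}.\label{obs}
\end{align}
\end{thm}

Taken over all dimensions, these bounds yield a statement in which the rank no longer appears.

\begin{thm}\label{indep}
For every $\epsilon>0$ there is $c=c(F,\epsilon)>0$ with the following property. Let $F'/F$ be an extension of degree $D$. Then any non-zero elements of $F'$ that have height at most $cD^{-\epsilon}$, and are pairwise distinct modulo $\mu_\infty$, are linearly independent over $F$. In particular there are at most $D$ of them.
\end{thm}

For Galois extensions, Dimitrov's question has an affirmative answer with no loss at all.

\begin{corol}\label{galois}
Let $m\ge1$ be an integer and $F_0$ a subfield of $F$. Let $\alpha\in\Qb^\times\setminus\mu_\infty$ have degree $D$ over $F_0$, with Galois closure of degree at most $D^m$ over $F_0$. Then $h(\alpha)\ge c(F,m)/D$.
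\end{corol}

We do not prove Lehmer's conjecture, which would follow from removing the loss in Theorem~\ref{one}. Over the smaller base fields treated previously, the known losses are powers of $\log D$, and so are better than ours. These results are due to Dobrowolski~\cite{dob} ($\Q$, $n=1$), Amoroso and David~\cite{ad} ($\Q$, all $n$), Amoroso and Zannier~\cite{az} ($K^{\mathrm{ab}}$, $n=1$), and Delsinne~\cite{del} ($\Qab$, all $n$). Their proofs use congruences at many primes, whereas over $F$ we have only one. The case $D=1$ goes back to Amoroso--Dvornicich~\cite{adv}, Bombieri--Zannier~\cite{bz} and Amoroso--David--Zannier~\cite{adz}.

The closest precedent for our method is the recent work of Mello~\cite{mello}, who obtains the loss $\exp(C\sqrt{\log D})$ from a single prime, for certain polynomial dynamical systems in one variable over a number field. A one-dimensional relative bound with an $o(1)$ loss in the exponent also appears in the preprint~\cite{brd}, and may overlap with our case $n=1$. The ramification dichotomy and the twisting by roots of unity in Lemma~\ref{orbits} follow the pattern of~\cite{adv,az}. The use of high $p$-power exponents to deepen a congruence is familiar from~\cite{adz}, and the use of a determinant from Cantor and Straus~\cite{cs}.

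In outline, we turn the Galois orbit of $\alpha$ over $F$ into $N$ distinct orbits. At each place above $\p$, they all lie modulo $p^j$ on one scheme of length $O(D)$. An interpolation determinant on these $ND$ points then has valuation $\gg jN^{1/(n+1)}$ per row. This beats the $\log D$ in Hadamard's inequality when $j$ and $N$ are a suitable power of $\log D$ with exponent less than one. The two geometric tools supply a non-zero determinant of nearly optimal degree, in place of the zero estimates and descents of~\cite{ad,del}.

\medskip

{\it Notation.} Let $T=\mathbb{G}_m^n$, and let $[q]$ be its $q$-th power map. An \emph{orbit} is a $\Gal(\Qb/F)$-orbit in $T(\Qb)$. Since $\mu_\infty\subset F$, a torsion translate of an orbit is an orbit. The \emph{stabilizer} of an orbit $Z$ is the finite group $\{\xi\in T:\xi Z=Z\}$. If it is trivial, no ratio of two distinct points of $Z$ is torsion, so every $[q]$ is injective on $Z$. The \emph{box} with sides $L_1,\dots,L_n$ is the set of monomials $x^b$ with $0\le b_r\le L_r$. Implied constants depend only on $K,\p,E$ and $n$, unless stated otherwise.

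\section{The $p$-adic input: many congruent orbits}

Let $v$ be the valuation of $\Qb_p$ with $v(p)=1$. Write $d=[E:\Q_p]$, let $p^f$ be the order of the residue field of $E$, and put $\G=\Gal(E(\mu_\infty)/E)$.

By the local Kronecker--Weber theorem, each $\p$-embedding $\iota$ maps $F$ into $E(\mu_\infty)$. Extend $g\in\G$ to $\tilde g\in\Gal(\Qb_p/E)$. The element $\iota^{-1}\tilde g\iota$ of $\Gal(\Qb/K)$ is trivial on $K^E$. A change of $\iota$ replaces it by a conjugate, which has the same restriction to $K^{\mathrm{ab}}$. Its restriction to $F$ therefore depends only on $g$. Thus $\G$ acts on the set of orbits, each orbit is fixed by an open subgroup, and
\begin{equation}\label{central}
\iota(gZ)=\tilde g(\iota Z)\qquad\text{for \emph{every} $\p$-embedding }\iota .
\end{equation}

Let $U_m\subset\G$ be the subgroup fixing $\mu_{p^m}$ and all roots of unity of order prime to $p$. The cyclotomic character $\chi$ identifies $U_0$ with an open subgroup of $\Z_p^\times$. Fix $m_0\ge2$ such that $\chi(U_m)=1+p^m\Z_p$ for all $m\ge m_0$.

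\begin{lemma}\label{orbits}
Let $Z$ be an orbit of $D$ non-torsion points with trivial stabilizer. Let $N\ge1$ and $j\ge N+m_0$ be integers. After translating $Z$ by a point of $p$-power order, there are an integer $m$, elements $g_1,\dots,g_N\in\G$, and integers $0\le u_i\le fN$, such that:
\begin{itemize}
\item[(a)] $Z$ is fixed by $U_m$;
\item[(b)] $v\big(g_i(a)^{p^{u_i}}-a\big)\ge p^{-j}$ for all $a\in\Z_p[\mu_{Mp^m}]$ and all $M$ prime to $p$;
\item[(c)] the orbits $W_i:=[p^{4j+u_i}]\,g_iZ$ are distinct and have $D$ points each.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the least $m\ge m_0$ such that $U_m$ fixes a translate of $Z$ by a point of $p$-power order, and replace $Z$ by that translate. Each $g_iZ$ will have trivial stabilizer, so that $|W_i|=D$.

Suppose first that $m\le j$. Let $\phi\in\G$ raise the roots of unity of order prime to $p$ to the power $p^f$, and take $g_i=\phi^{-i}$, $u_i=fi$. Then $g_i(a)^{p^{u_i}}-a$ lies in the maximal ideal of $\Z_p[\mu_{Mp^m}]$, so its valuation is at least $p^{-m}\ge p^{-j}$. The $W_i$ are distinct because their points have different heights.

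Suppose now that $m>j$, so that $m-N>m_0$. Take $u_i=0$, and choose the $g_i\in U_{m-N}$ in distinct cosets of $U_m$; there are $p^N\ge N$ such cosets. For $\zeta\in\mu_{Mp^m}$ we have $g_i(\zeta)/\zeta\in\mu_{p^N}$. Hence $v(g_i(\zeta)-\zeta)\ge p^{-N}\ge p^{-j}$, which gives (b).

If $W_i=W_{i'}$ with $i\ne i'$, then $g:=g_{i'}^{-1}g_i$ satisfies $gZ=\xi Z$ for a point $\xi$ of $p$-power order. We have $g\in U_{m'}\setminus U_{m'+1}$ for some $m_0\le m'<m$, and $g$ generates $U_{m'}$ topologically. As $\chi(g)\ne1$, there is a point $\rho$ of $p$-power order with $\rho^{\chi(g)-1}=\xi^{-1}$. Then $g(\rho Z)=\rho^{\chi(g)}\xi Z=\rho Z$. So $U_{m'}$ fixes $\rho Z$, contrary to the choice of $m$.
\end{proof}

The next lemma turns the weak congruence (b) into a deep one. It assumes nothing about the ramification of the points themselves. As in~\cite{dim}, we write $P_q$ for the monic polynomial whose roots are the $q$-th powers of the roots of a monic polynomial $P$.

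\begin{lemma}\label{deep}
Let $O$ be the ring of integers of a finite Galois extension of $\Q_p$, let $j\ge1$, and put $q=p^{2j}$. Suppose that $\tilde g\in\Gal(\Qb_p/\Q_p)$ and $u\ge0$ satisfy $v(\tilde g(a)^{p^u}-a)\ge p^{-j}$ for all $a\in O$. Let $t$ be a root of a monic $P\in O[X]$, and put $x=\tilde g(t)^{p^uq}$. For $B=\sum b_lX^l\in O[X]$ put $B^*=(\sum b_l^qX^l)^q$. Then
$$
P_q(x)\equiv0,\qquad \tilde g(B(t))^{p^{4j+u}}\equiv B^*(x)\pmod{p^j}.
$$
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal of elements of valuation at least $p^{-j}$; it contains $p$. Put $\tau=\tilde g(t)^{p^u}$. For every $Q\in O[X]$, the hypothesis gives
\begin{equation}\label{weak}
\tilde g(Q(t))^{p^u}\equiv Q(\tau)\pmod{\mathfrak a}.
\end{equation}
In particular $P(\tau)\in\mathfrak a$. Now $P_q(x)=\pm\prod_{\zeta^q=1}P(\zeta\tau)$, and all the factors are integral. If $\zeta$ has order $p^l$ with $j<l\le2j$, then
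$$
v(\zeta-1)=\frac1{p^{l-1}(p-1)}\le p^{-j},
$$
and so $v(P(\zeta\tau))\ge v(\zeta-1)$. Each such $l$ therefore contributes at least $1$ to $v(P_q(x))$. This proves the first congruence.

For integral $y,y'$ we have $v(y^p-y'^p)\ge\min\{p\,v(y-y'),\,1+v(y-y')\}$. Thus $j$ successive $p$-th powers turn a congruence modulo $\mathfrak a$ into one modulo $p$, and each further power gains a factor $p$. Raising (\ref{weak}) for $Q=B$ to the power $q^2=p^{4j}$ gives
$$
\tilde g(B(t))^{p^{4j+u}}\equiv B(\tau)^{q^2}\pmod{p^j}.
$$
Finally $B(\tau)^q\equiv\sum b_l^qx^l\pmod p$, and the $q$-th power of this congruence gives $B(\tau)^{q^2}\equiv B^*(x)\pmod{p^j}$.
\end{proof}

Put $k=1$ if $n=1$, and $k=n+1$ otherwise, so that $\kappa_n=k/(k+1)$.

\begin{propo}\label{divis}
In the situation of Lemma~\ref{orbits}, let $\nu\ge1$ be an integer with $N\ge2d\nu^k$, and let $W=\bigcup_iW_i$. Let $\Delta=\det(w^b)$, where $w$ runs over $W$ and $x^b$ runs over any $ND$ monomials of the box with sides $L_1,\dots,L_n$. Then, for every $\p$-embedding $\iota$,
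$$
|\iota\Delta|_p\le p^{-j\nu ND/2}\prod_{w\in W}\prod_{r=1}^n\max(1,|\iota w_r|_p)^{L_r}.
$$
\end{propo}

\begin{proof}
By (a) and (\ref{central}), there is an $M$ prime to $p$ such that $\iota Z$ is stable under $\Gal(\Qb_p/E')$, where $E'=E(\mu_{Mp^m})$. Put $O=\Z_p[\mu_{Mp^m}]$. Split $\iota Z$ into $\Gal(\Qb_p/E')$-orbits, and let $\Omega$ be one of them, with $e$ elements. By (\ref{central}), $\Omega$ accounts for a block of $Ne$ rows of $\iota\Delta$, indexed by the points
$$
w=\tilde g_i(z)^{p^{4j+u_i}},\qquad z\in\Omega,\quad 1\le i\le N.
$$
These blocks partition the rows.

Choose signs $\varepsilon_r=\pm1$ such that $z_r^{\varepsilon_r}$ is integral for one, and hence every, $z\in\Omega$. Divide the row of $w$ by $\prod_{\varepsilon_r=-1}w_r^{L_r}$. This accounts for the double product in the statement. The entries of the row become monomials in the integral elements $y_r=w_r^{\varepsilon_r}$, with exponents that depend only on the column and on $\Omega$.

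For $z\in\Omega$, the ring of integers of $E'(z)$ has the form $O[t]$, by~\cite[III, \S6, Prop.~12]{serre}. The minimal polynomial $P\in O[X]$ of $t$ has degree at most $de$. Write $z_r^{\varepsilon_r}=B_r(t)$ with $B_r\in O[X]$. The other points of $\Omega$ are given by the same $B_r$ at other roots of $P$. By Lemma~\ref{deep}, each row of the block has an integral $x$ with
\begin{equation}\label{scheme}
P_q(x)\equiv0,\qquad y_r\equiv B_r^*(x)\quad(1\le r\le n)\pmod{p^j}.
\end{equation}
The polynomials $P_q$ and $B_r^*$ are the same for the whole block.

Expand each monomial in $Y_1,\dots,Y_n$ in the following $O$-basis of $O[X,Y]$:
$$
X^l\,P_q(X)^{c_0}\prod_{r=1}^n\big(Y_r-B_r^*(X)\big)^{c_r},\qquad 0\le l<\deg P,\quad c\in\Z_{\ge0}^{n+1}.
$$
Evaluating at $(x,y)$ expresses every row of the block as a combination of fixed integral vectors $R_{l,c}$. By (\ref{scheme}), the coefficient of $R_{l,c}$ has valuation at least $j|c|$, where $|c|$ is the sum of the entries of $c$.

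When $n=1$ we can do with one parameter. Let $G$ be the characteristic polynomial of multiplication by $B_1^*$ on $O[X]/(P_q)$. Then (\ref{scheme}) and Cayley--Hamilton give $G(y_1)\equiv0\pmod{p^j}$, and we use the basis $Y^lG(Y)^c$ instead. In either case, at most $de\nu^k\le Ne/2$ of the indices $(l,c)$ have $|c|<\nu$.

Now expand the determinant multilinearly in all its rows. In a non-zero term, the $Ne$ rows of a block use distinct indices, so at least half of them have $|c|\ge\nu$. Summing over the blocks, every term has valuation at least $j\nu ND/2$.
\end{proof}

\section{The geometric input: small points on hypersurfaces and Kneser's theorem}

We use the hypersurface case of~\cite[Theorem~1.2]{av}. Degrees are taken in the standard embedding $T\subset\mathbb P^n$.

\begin{thm}[Amoroso--Viada]\label{av}
Let $n\ge2$, let $V\subset T$ be a hypersurface over $\Qb$, not necessarily irreducible, and put
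$$
\theta=\deg V\cdot\big(200n^5\log(n^2\deg V)\big)^{n(n-1)^2}.
$$
Let $\mathcal X$ be the Zariski closure of the set of $y\in V(\Qb)$ whose projective height $h(1:y_1:\dots:y_n)$ is at most $1/\theta$. Then every irreducible component $B$ of $\mathcal X$ is a translate of a subtorus, and $\sum_B\theta^{\dim B}\deg B\le\theta^n$.
\end{thm}

We also recall from the geometry of numbers~\cite[Chapters~V and~VIII]{cassels} that a lattice in a normed real space has a \emph{reduced basis} $v_1,\dots,v_n$, with the following properties. The $\|v_r\|$ are within bounded factors of the successive minima. Their product is $O(1)$ times the covolume, when the unit ball is given volume one. Lastly, $|b_r|\,\|v_r\|\ll\|\sum b_iv_i\|$ for all real $b_i$.

\begin{propo}\label{relation}
There is a constant $a=a(n)>0$ with the following property. Let $\beta\in T(\Qb)$ have multiplicatively independent coordinates and degree $D$ over $F$. Let $L_1,\dots,L_n\le\delta$ be positive integers, put $\Lambda=(\log3\delta)^a$, and suppose that $L_rh(\beta_r)\le\eta\le1/\Lambda$ for all $r$. If the monomials of the box with sides $L_r$ take $F$-linearly dependent values at $\beta$, then one of the following holds:
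\begin{itemize}
\item[(i)] $D\le\Lambda L_1\cdots L_n$;
\item[(ii)] there are $1\le n'<n$ and multiplicatively independent $\gamma_1,\dots,\gamma_{n'}$, of joint degree $D'\le(\Lambda\delta)^n$ over $F$, with $D'h(\gamma_1)\cdots h(\gamma_{n'})\le(\Lambda\eta)^{n'}$.
\end{itemize}
\end{propo}

\begin{proof}
For $n=1$, (i) is clear, so let $n\ge2$. Since $\log3>1$, increasing $a$ absorbs any constant factor. Following~\cite{ad}, we equalize the degrees by extracting roots. Put $e_r=\lceil\delta/L_r\rceil$, so that $\delta\le e_rL_r\le2\delta$, and let $\pi(y)=(y_1^{e_1},\dots,y_n^{e_n})$. The linear relation pulls back under $\pi$ to a hypersurface $V$ of degree at most $2n\delta$, defined over $F$ and invariant under $\ker\pi$. For this $V$ we have $\theta\ll\delta(\log3\delta)^{n^3}$.

Choose $y$ with $\pi(y)=\beta$. Then $h(y_r)\le\eta/\delta$ for all $r$, so the projective height of $y$ is less than $1/\theta$ if $a$ is large. Thus $y\in\mathcal X$. The variety $\mathcal X$ is stable under $\Gal(\Qb/F)$ and under $\ker\pi$. Let $yH$ be a component of $\mathcal X$ through $y$, and let $n'\ge1$ be its codimension in $T$.

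If $n'=n$, each of the $De_1\cdots e_n$ points above the orbit of $\beta$ is a component of $\mathcal X$. Hence $D\le\theta^n/(e_1\cdots e_n)\le(\theta/\delta)^nL_1\cdots L_n$, which gives (i).

If $n'<n$, let $D'$ be the number of conjugates of $yH$ over $F$. They are all components of $\mathcal X$, so $D'\deg H\le\theta^{n'}$. Let $v_1,\dots,v_{n'}$ be a reduced basis, for the $\ell^1$ norm, of the lattice of characters trivial on $H$. A non-zero maximal minor of the matrix $(v_i)$ is, up to sign, the order of the finite group cut out on $H$ by setting the other $n-n'$ coordinates equal to $1$. By B\'ezout's theorem this order is at most $\deg H$. Hence $\prod\|v_i\|_1\ll\deg H$. The numbers $\gamma_i=y^{v_i}$ are multiplicatively independent and determine the coset $yH$, so their joint degree over $F$ is $D'$. Since $h(\gamma_i)\le\|v_i\|_1\,\eta/\delta$, we get $D'\prod h(\gamma_i)\ll(\theta\eta/\delta)^{n'}$. This gives (ii).
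\end{proof}

For subspaces $A,B$ of a field extension, $AB$ denotes the span of the products. The theorem of Hou, Leung and Xiang~\cite{hlx} states that non-zero subspaces of a finite separable extension satisfy
$$
\dim AB\ge\dim A+\dim B-\dim S,
$$
where $S$ is the subfield $\{x:xAB\subset AB\}$.

\begin{lemma}\label{kneser}
Let $F'/F$ have degree $D$, and let $A\subset F'$ be an $F$-subspace that contains $1$ and generates the field $F'$. Then $A^s=F'$ for every integer $s\ge2D/\dim A$.
\end{lemma}

\begin{proof}
Let $B\ne0$ be a subspace with $AB\ne F'$. Then $S\ne F'$, so $A\not\subset S$, and $\dim SA\ge2\dim S$. Applying the theorem to $SA$ and $B$, whose product is $AB$, gives
$$
\dim AB\ge\dim B+\tfrac12\dim SA\ge\dim B+\tfrac12\dim A .
$$
So if $A^s\ne F'$, then $\dim A^s\ge\frac{s+1}2\dim A>D$, which is absurd.
\end{proof}

\begin{lemma}\label{separate}
Let $W_1,\dots,W_N$ be distinct orbits. Suppose that, for every $\beta\in\bigcup W_i$, the values at $\beta$ of the box with sides $L_r$ span $F(\beta)$ over $F$. Then the box with sides $N(L_r+1)$ spans the space of $\Qb$-valued functions on $\bigcup W_i$.
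\end{lemma}

\begin{proof}
Let $\beta,\beta'$ lie in different orbits. We claim that some polynomial over $F$, supported on the box with sides $L_r+1$, vanishes at $\beta$ but not at $\beta'$. Otherwise $Q(\beta)\mapsto Q(\beta')$, for $Q$ supported on that box, is a well-defined linear map $\psi:F(\beta)\to F(\beta')$. It has $\psi(1)=1$, and $\psi(\beta_ry)=\beta'_r\psi(y)$ because the smaller box already spans $F(\beta)$. So $\psi$ is an $F$-algebra homomorphism taking $\beta$ to $\beta'$, a contradiction.

A product of $N-1$ such polynomials vanishes on all the orbits but a chosen one, and vanishes nowhere on that one. Multiply these products by the box with sides $L_r$. We find that the box with sides $N(L_r+1)$ spans the product of the $N$ residue fields. It remains to extend scalars to $\Qb$.
\end{proof}

\section{Gluing it together by an interpolation determinant}

\begin{proof}[Proof of (\ref{prod}), and hence of Theorem~\ref{one}]
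We argue by induction on $n$. Write $h_r=h(\alpha_r)$, and let $Z$ be the orbit of $\alpha$.

\smallskip
{\it Reduction to a trivial stabilizer.} Let the stabilizer of $Z$ have order $g$. The characters trivial on it form a sublattice of index $g$ in $\Z^n$. Take a reduced basis $v_1,\dots,v_n$ of this sublattice for the norm $\sum|b_r|h_r$, and put $\alpha'=(\alpha^{v_1},\dots,\alpha^{v_n})$. Then $\prod h(\alpha'_r)\ll g\prod h_r$. The orbit of $\alpha'$ is the quotient of $Z$ by its stabilizer, so it has $D/g$ points and trivial stabilizer. Hence (\ref{prod}) for $\alpha'$ implies it for $\alpha$, after increasing $C$. We may thus assume that $Z$ has trivial stabilizer.

\smallskip
{\it Choice of parameters.} Put
$$
\ell=\log3D,\qquad\lambda=\lambda_n(D),\qquad\nu=\lceil\ell^{1/(k+1)}\rceil,\qquad N=2d\nu^k,\qquad j=c_1N .
$$
We have $j\nu\ge c_1\ell$ and $\log(ND)\ll\ell$. So we may fix the integer constant $c_1>m_0$ large enough that
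\begin{equation}\label{param}
\frac{j\nu\log p}{2[K:\Q]}\ge1+\frac12\log(ND).
\end{equation}
Since $N\ll\ell^{\kappa_n}$, the number $R:=p^{4j+fN}$ is at most $\lambda^{O(1)}$. So are $N$ and $\ell$.

Let $\eta=(Dh_1\cdots h_n)^{1/n}$, and suppose that $\eta\le\lambda^{-C'}$. We derive a contradiction when the constant $C'$ is large enough; none of the implied constants below depends on $C'$. Apply Lemma~\ref{orbits}. The translation made there changes neither $D$ nor the heights. Each $\beta\in W=\bigcup W_i$ has multiplicatively independent coordinates, degree $D$ over $F$, and $h(\beta_r)\le Rh_r$.

\smallskip
{\it A spanning box.} We claim that there are positive integers $L_r$ with
\begin{equation}\label{box}
L_rh_r\le\eta\,\lambda^{O(1)},
\end{equation}
whose box spans $F(\beta)$ for every $\beta\in W$. For $n=1$, take $L_1=D$.

Let $n\ge2$, and put $\Lambda=\ell^a$ and $t=\eta/\Lambda$. The induction hypothesis, applied to the coordinates other than $\alpha_r$, gives $h_r\le\eta^n\lambda^{O(1)}\le t$. So the integers $L_r^0=\lfloor t/h_r\rfloor$ are positive, and
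\begin{equation}\label{count}
\prod_rL_r^0\le\frac{D}{\Lambda^n}\le\prod_r(L_r^0+1).
\end{equation}
Suppose that the box with sides $L^0_r$ takes linearly dependent values at some $\beta\in W$. Apply Proposition~\ref{relation} with $\delta=D$ and with $Rt\le1/\Lambda$ in place of $\eta$. Alternative (i) contradicts (\ref{count}). Alternative (ii) gives a point in a lower dimension with $\log3D'\ll\ell$ and
$$
D'\prod h(\gamma_i)\le(R\eta)^{n'}\le R\eta\le\lambda^{O(1)-C'},
$$
which contradicts the induction hypothesis.

The values are therefore independent. By (\ref{count}) they span a subspace of $F(\beta)$ of dimension at least $D/\Lambda^n$, and this subspace contains $1,\beta_1,\dots,\beta_n$. By Lemma~\ref{kneser}, the claim holds with $L_r=\lceil2\Lambda^n\rceil L_r^0$.

\smallskip
{\it The product formula.} By Lemma~\ref{separate}, we can choose $ND$ monomials in the box with sides $L'_r=N(L_r+1)$ such that $\Delta=\det(w^b)_{w\in W}$ is non-zero. Work in a number field containing $K$ and the coordinates of $W$. At every place,
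$$
|\Delta|\le\prod_{w\in W}\prod_r\max(1,|w_r|)^{L'_r},
$$
with an extra factor $(ND)^{ND/2}$ at the Archimedean places, by Hadamard's inequality. A proportion $1/[K:\Q]$ of the embeddings into $\Qb_p$ extend to $\p$-embeddings, and at these Proposition~\ref{divis} saves the factor $p^{-j\nu ND/2}$. The product formula, divided by $ND$, yields
$$
\frac{j\nu\log p}{2[K:\Q]}\le\frac12\log(ND)+R\sum_rL'_rh_r .
$$
By (\ref{param}) and (\ref{box}) we get $1\le\eta\lambda^{O(1)}$, which is false for large $C'$.
\end{proof}

\begin{proof}[Proof of (\ref{obs})]
We prove slightly more. Let $\beta$ have multiplicatively independent coordinates, and suppose that a box with sides $1\le L_r\le\delta$ takes $F$-linearly dependent values at $\beta$. Then
\begin{equation}\label{boxbound}
\eta:=\max_rL_rh(\beta_r)\ge\lambda_n(\delta)^{-O(1)}.
\end{equation}
This is clear if $\eta>1/\Lambda$, with $\Lambda$ as in Proposition~\ref{relation}. Otherwise that proposition applies. In case (i), the degree $D$ of $\beta$ satisfies $D\le\Lambda\delta^n$ and $D\prod h(\beta_r)\le\Lambda\eta^n$, so (\ref{boxbound}) follows from (\ref{prod}) for $\beta$. In case (ii) it follows from (\ref{prod}) for $\gamma$. Taking $\beta=\alpha$ and $L_r=\delta=\omega$ gives (\ref{obs}).
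\end{proof}

\begin{proof}[Proof of Theorem~\ref{indep}]
Here the implied constants may depend on $\epsilon$, but not on $c\le1$. Put $\eta=cD^{-\epsilon}$. Suppose that finitely many elements as in the statement are linearly dependent. Modulo $\mu_\infty$ they generate a lattice $\Gamma$ of some rank $n\ge1$.

If $n\ge n_0:=\lceil2/\epsilon\rceil$, then (\ref{prod}), applied to $n_0$ of the elements, gives $c^{n_0}D^{-2}\ge\eta^{n_0}\gg D^{-2}$. This is false for small $c$, so $n<n_0$.

The height extends to a norm on $\Gamma\otimes\mathbb R$. Let $\gamma_1,\dots,\gamma_n\in F'$ represent a reduced basis. Since $\Gamma$ is generated by elements of height at most $\eta$, we have $h(\gamma_r)\ll\eta$. Each of our elements is a root of unity times $\gamma^b$, with $|b_r|h(\gamma_r)\ll\eta$, and the vectors $b$ are distinct. As $\mu_\infty\subset F$, the linear relation gives a dependent box at $\gamma$, whose sides satisfy $L_rh(\gamma_r)\ll\eta$. The case $n=1$ of (\ref{prod}) shows that $L_r\le(3D)^{O(1)}$. Now (\ref{boxbound}) gives $\eta\gg\lambda_n(D)^{-O(1)}\gg D^{-\epsilon}$, again false for small $c$.
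\end{proof}

\begin{proof}[Proof of Corollary~\ref{galois}]
We follow the deduction of Amoroso and David~\cite{ad} over $\Q$; implied constants may depend on $m$. The Galois closure $F'$ of $F(\alpha)/F$ has degree at most $D^m$. Let $\Gamma$ be the lattice generated modulo $\mu_\infty$ by the conjugates of $\alpha$ over $F$. If its rank exceeds $m$, then (\ref{prod}), applied to $m+1$ of the conjugates, gives $h(\alpha)^{m+1}\gg D^{-m-1}$.

Otherwise $\Gal(F'/F)$ acts on $\Gamma$ through a finite subgroup of $\mathrm{GL}_m(\Z)$, whose order is bounded in terms of $m$. Let $F''$ be the fixed field of the kernel. The map $\sigma\mapsto\sigma(\alpha)/\alpha$ is a homomorphism $\Gal(F'/F'')\to\mu_\infty$, and its image has order $e=[F''(\alpha):F'']\le D$. So $\alpha^e\in F''$ has bounded degree over $F$, and (\ref{prod}) gives $e\,h(\alpha)\gg1$.
\end{proof}

\section{Some further results and questions}

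\subsection{} Dimitrov~\cite[\S5]{dim} records a question of Chowla and Blanksby on the non-monic form of the Schinzel--Zassenhaus problem. It concerns integer polynomials of degree $n$ and leading coefficient $q$ that have a root of modulus greater than $1$, and asks whether the largest modulus of a root must exceed $1+c/(qn)$. The answer is negative, and no power of $qn$ would do.

\begin{thm}
For every $A>0$ there is a sequence of integer polynomials, of degrees $n$ and leading coefficients $q>0$, whose largest root moduli $\tau$ satisfy $\tau>1$ and $(qn)^A(\tau-1)\to0$.
\end{thm}

\begin{proof}
Fix an integer $s$ with $2s+1>4^A$. Let $S\in\Z[x]$ be the monic polynomial of degree $s$ with
$$
S(2\cos\vartheta)=\frac{\sin((2s+1)\vartheta/2)}{\sin(\vartheta/2)} .
$$
At the points $x_i=2\cos\frac{(2i+1)\pi}{2s+1}$, for $0\le i\le s$, we have $(-1)^iS(x_i)\ge1$. Fix an integer $b$ with $b(2-x_0)>1$. With $T_m$ the Chebyshev polynomial, put
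$$
Q(x)=b\,(x-2)\,T_m(S(x))-1 .
$$
On each of the $s$ intervals $[x_{i+1},x_i]$, the polynomial $S$ passes through all of $[-1,1]$. So $T_m(S)$ alternates between $1$ and $-1$ at $m+1$ successive points there, and $Q$ alternates in sign at the same points. This gives $ms$ roots of $Q$ in $(-2,2)$.

For $x\ge2$ we have $S(x)\ge S(2)=2s+1$, and hence $T_m(S(x))\ge(2s+1)^m$. As $Q(2)=-1$, the remaining root of $Q$ lies in $(2,\,2+(2s+1)^{-m}]$.

The polynomial $X^{ms+1}Q(X+1/X)$ has degree $n=2ms+2$ and leading coefficient $q=2^{m-1}b$. Its roots lie on the unit circle, except for a real pair $\tau^{\pm1}$ with $1<\tau<3$ and $(\tau-1)^2\le\tau(2s+1)^{-m}$. Since $\sqrt{2s+1}>2^A$, the claim follows as $m\to\infty$.
\end{proof}

In these examples $q$ tends to infinity. We do not know the answer for a fixed $q\ge2$.

\subsection{Some open problems} The loss $\lambda_n(D)$ arises because the $p$-adic gain has to exceed the term $\frac12\log(ND)$ from Hadamard's inequality, while the $N$-th Frobenius orbit costs a factor $p^{fN}$ in height. It would be interesting to know whether the loss can be reduced to a power of $\log D$, even over $\Qtp$ and for $n=1$.

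The hypothesis $K_\p=\Q_p$ makes the groups $U_m$ procyclic, which the twisting argument of Lemma~\ref{orbits} requires. Removing it would mean treating Lubin--Tate towers, and would be a step towards all the fields with the Bogomolov property considered in~\cite{adz}.

\end{document}
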